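\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Coalescence for partial flag varieties]{Divisors, primitive words and the coalescence problem for partial flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the partial flag varieties of type $A$ whose small quantum cohomology is generated by divisors over the field of quantum parameters. In Picard rank at least two, this happens exactly when the sizes of the steps have no common factor. More precisely, all the nonzero eigenvalues of an ample class are simple, and they are counted by primitive words. Together with Cotti's theorem on Grassmannians, this solves the coalescence problem in type $A$. The proof combines degenerations of the spectrum with a degree count.
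\end{abstract}
\maketitle

\section{Introduction}

A Fano variety is called coalescing when quantum multiplication by its first Chern class has a repeated eigenvalue for every value of the quantum parameters. In the semisimple case, these eigenvalues are Dubrovin's canonical coordinates. His construction of monodromy data \cite{Du} assumes that they are distinct, and it was extended to coalescent points by Cotti, Dubrovin and Guzzetti \cite{CDG}. The question also has an algebraic side. When the spectrum is simple, the first Chern class generates the small quantum cohomology over the field of quantum parameters, even if the ordinary cohomology is not generated by divisors. For the Grassmannian $\mathrm{Gr}(a,n)$ the eigenvalues are, up to a common factor, the sums of $a$ distinct $n$-th roots of unity. Cotti \cite{Co} proved that $\mathrm{Gr}(a,n)$ is coalescing if and only if $p\leq a\leq n-p$, where $p$ is the least prime factor of $n$.

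Now let $\m=(m_{1},\ldots,m_{k+1})$ be a composition of $n$, and let $\Fl_{\m}$ be the variety of flags in $\C^{n}$ with successive quotients of dimensions $m_{1},\ldots,m_{k+1}$. Its Picard rank is $k$. Its quantum cohomology was described by Astashkevich and Sadov \cite{AS}, Kim \cite{Kim} and Ciocan-Fontanine \cite{CF}. Divisors generate this ring after one adds and inverts the equivariant parameters of a maximal torus (see \cite{CKS}), but Grassmannians show that this can fail without them. They also generate it when at most one $m_{i}$ exceeds $1$, since they then generate the ordinary cohomology. For general $\m$, no formula by roots of unity is available for the eigenvalues, and to our knowledge no criterion for coalescence or for generation by divisors was known.

In this paper we give such a criterion for every $\m$. Write $\K=\C(q_{1},\ldots,q_{k})$ and $\mathcal{Q}_{\m}=QH^{\ast}(\Fl_{\m})\otimes_{\C[q]}\K$. Set $g=\gcd(m_{1},\ldots,m_{k+1})$ and
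\[
\pi(\m)=\sum_{e\mid g}\mu(e)\frac{(n/e)!}{(m_{1}/e)!\cdots(m_{k+1}/e)!},
\]
where $\mu$ is the M\"{o}bius function. This is the number of words of content $\m$ which are not powers of shorter words.

\begin{theorem}\label{Th_main}
Assume $k\geq2$, and let $D$ be an ample class on $\Fl_{\m}$, for instance its first Chern class.
\begin{enumerate}
\item Every nonzero eigenvalue of the multiplication by $D$ on $\mathcal{Q}_{\m}$ is simple.
\item There are exactly $\pi(\m)$ nonzero eigenvalues.
\item The subalgebra of $\mathcal{Q}_{\m}$ generated by all the divisors is $\K[D]$. It has dimension $\pi(\m)$ if $g=1$, and $\pi(\m)+1$ otherwise.
\item The algebra $\mathcal{Q}_{\m}$ is generated by divisors if and only if $g=1$.
\end{enumerate}
\end{theorem}

In particular, the coincidences between nonzero sums of roots of unity which occur for Grassmannians have no counterpart in higher Picard rank. Combining the theorem with Cotti's result, we get the complete list in type $A$.

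\begin{corollary}\label{Cor_main}
The variety $\Fl_{\m}$ is coalescing if and only if $\mathcal{Q}_{\m}$ is not generated by divisors. This occurs in exactly two cases: when $k=1$ and $\min(m_{1},m_{2})$ is at least the least prime factor of $n$, and when $k\geq2$ and $g>1$.
\end{corollary}

Our method is to compare two points of the spectrum in the limits where two adjacent parts of $\m$ merge. We use functions $\tau_{j}$ of negative degree which stay bounded in all these limits. Such a function is zero as soon as it vanishes to a high enough order in enough limits. Complex conjugation of roots of unity then lets us pass between these functions and the Chern classes. The $\tau_{j}$ are essentially logarithmic coordinates on the variety of Toeplitz matrices in the theory of Peterson and Rietsch (see \cite{Ri} and \cite{CR}), where our limits correspond to the vanishing of a corner minor. The conjugation symmetry underlies the strange duality of Hengelbrock and Postnikov for Grassmannians (see \cite{Po} and \cite{CR}). We prove directly what we need of both. The only external results used for Theorem \ref{Th_main} are the presentation of the quantum cohomology ring and the divisor axiom.

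Section 2 recalls this presentation and introduces the branches of the spectrum. Section 3 describes their degenerations and proves the degree inequality. In Section 4 we compare two branches having the same limit. Section 5 contains the key step: a branch is determined by its first nonzero $\tau_{j}$. The main theorem is deduced in Section 6, and two applications are given in Section 7. We treat only type $A$, and comment on the other types in Section 8.

\section{Branches of the quantum spectrum}

\subsection{The quantum cohomology ring}

Set $n_{i}=m_{1}+\cdots+m_{i}$. For a finite set $X$ we write $p_{j}(X)=\sum_{x\in X}x^{j}$, and for a polynomial $P$ we write $p_{j}(P)$ for the $j$-th power sum of its roots.

Let $P_{1},\ldots,P_{k+1}$ be monic polynomials in $t$ of degrees $m_{1},\ldots,m_{k+1}$, and let $\kappa_{1},\ldots,\kappa_{k}$ be parameters. The continuants $K_{i,j}$ are defined by $K_{i,i-2}=0$, $K_{i,i-1}=1$ and
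\[
K_{i,j}=P_{j}K_{i,j-1}-\kappa_{j-1}K_{i,j-2}.
\]
Thus $K_{i,j}$ is the sum of all the products obtained from $P_{i}\cdots P_{j}$ by replacing some disjoint pairs $P_{h}P_{h+1}$ by $-\kappa_{h}$. We consider the equation
\begin{equation}\label{Eq_main}
K_{1,k+1}=t^{n},
\end{equation}
which is a system of $n$ equations in the $n$ coefficients of the $P_{i}$. It is homogeneous when $\kappa_{i}$ has degree $m_{i}+m_{i+1}$ and the coefficient of $t^{m_{i}-h}$ in $P_{i}$ has degree $h$.

Let $\sigma_{1},\ldots,\sigma_{k}$ be the Schubert divisor classes. The ample classes are the $\sum a_{i}\sigma_{i}$ with all $a_{i}>0$, and $c_{1}(\Fl_{\m})=\sum(m_{i}+m_{i+1})\sigma_{i}$.

\begin{theorem}\label{Th_pres}
(\cite{AS}, \cite{Kim}, \cite{CF}) Up to a change of signs of the $q_{i}$, the graded $\C[q]$-algebra $QH^{\ast}(\Fl_{\m})$ is presented by the coefficients of $P_{1},\ldots,P_{k+1}$ and the relations (\ref{Eq_main}) with $\kappa_{i}=q_{i}$. It is free of rank $n!/(m_{1}!\cdots m_{k+1}!)$, and $\sigma_{i}=p_{1}(P_{1})+\cdots+p_{1}(P_{i})$.
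\end{theorem}

The change of signs affects none of our statements, and we make it once and for all.

\subsection{Branches and the functions $\tau_{j}$}

Our inductions require multiplying the $q_{i}$ by roots of unity.

\begin{definition}
A branch of type $\m$ consists of parameters $\kappa_{i}=\omega_{i}q_{i}$, where the $\omega_{i}$ are roots of unity, and of a solution $\bP=(P_{1},\ldots,P_{k+1})$ of (\ref{Eq_main}) over the algebraic closure $\overline{\K}$. It is untwisted when all the $\omega_{i}$ equal $1$.
\end{definition}

The untwisted branches are the $\K$-algebra morphisms $\mathcal{Q}_{\m}\rightarrow\overline{\K}$. Equality of branches always includes equality of their parameters. For $k=0$ there is one branch, $P_{1}=t^{n}$.

Assume $k\geq1$ and set $Q=K_{2,k+1}$ and $\widehat{Q}=K_{1,k}$. The determinant identity for continuants gives
\begin{equation}\label{Eq_det}
Q\widehat{Q}=t^{n}K_{2,k}+\kappa_{1}\cdots\kappa_{k}.
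\end{equation}
Since $K_{1,i+1}\equiv-\kappa_{i}K_{1,i-1}$ modulo $K_{1,i}$, the resultant of $K_{1,i}$ and $K_{1,i+1}$ is $\pm\kappa_{i}^{n_{i}}$ times that of $K_{1,i-1}$ and $K_{1,i}$. Hence
\begin{equation}\label{Eq_const}
\widehat{Q}(0)^{n}=\pm\prod_{i=1}^{k}\kappa_{i}^{n_{i}}\quad\text{and}\quad Q(0)^{n}=\pm\prod_{i=1}^{k}\kappa_{i}^{n-n_{i}}.
\end{equation}
By (\ref{Eq_det}) we may define, for $1\leq j\leq n-1$,
\[
\tau_{j}=p_{-j}(\widehat{Q})=-p_{-j}(Q),\quad\text{so that}\quad\log\frac{Q(t)}{Q(0)}\equiv\sum_{j=1}^{n-1}\tau_{j}\frac{t^{j}}{j}\pmod{t^{n}}.
\]
The $\tau_{j}$ are not all zero because $0<\deg Q<n$. The \emph{order} of the branch is the least $d$ such that $\tau_{d}\neq0$.

There are two symmetries. \emph{Reversal} reads the $m_{i}$, the $P_{i}$ and the parameters backwards. It exchanges $Q$ and $\widehat{Q}$, so it changes the sign of each $\tau_{j}$. \emph{Rotation} by a root of unity $\omega$ multiplies the roots of every $P_{i}$ by $\omega$ and $\kappa_{i}$ by $\omega^{m_{i}+m_{i+1}}$. It produces a branch of the same type, and it multiplies $\tau_{j}$ by $\omega^{-j}$.

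\begin{example}
For $k=1$ the equation is $P_{1}P_{2}=t^{n}+\kappa_{1}$, so a branch is a choice of $m_{1}$ of the $n$-th roots of $-\kappa_{1}$. For $\m=(1,n-2,1)$, write $P_{1}=t-x$ and $P_{3}=t-y$. Then $x^{n}=\kappa_{1}(y-x)$, $y^{n}=\kappa_{2}(x-y)$ and $\tau_{1}=1/x-1/y$.
\end{example}

\subsection{Two facts on roots of unity}

\begin{lemma}\label{Lem_roots}
Let $s\neq0$ lie in a field containing $\C$, and let $Z,Z'$ be finite sets, possibly empty, of products of $s$ by roots of unity.
\begin{enumerate}
\item We have $p_{j}(Z)=p_{j}(Z')$ if and only if $p_{-j}(Z)=p_{-j}(Z')$.
\item Let $l<|Z|$ and let $F$ be a polynomial of degree at most $l$. If $\sum_{z\in Z}z^{-j}F(z)=0$ for $0\leq j\leq l$, then $F=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
After rescaling we may take $s=1$. Assertion 1 is complex conjugation. In Assertion 2, the coefficients of $F$ lie in the kernel of the complex matrix $(p_{h-j}(Z))_{0\leq j,h\leq l}$. This is the Gram matrix of the linearly independent functions $1,z,\ldots,z^{l}$ on $Z$, so it is invertible.
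\end{proof}

Assertion 1 will be used without further mention.

\section{Degenerations and the degree inequality}

\subsection{Factors of $M+\kappa$}

Let $M=t^{N}+M_{1}t^{N-1}+\cdots+M_{N}$, and put $M_{j}=0$ for $j>N$. There is a unique power series $V_{M}(\eta)$ with constant term $1$ such that $\eta^{N}M(V_{M}(\eta)/\eta)=1$. Its coefficient of $\eta^{j}$ is a universal polynomial in $M_{1},\ldots,M_{j}$. Define $f_{j}^{M}$ by
\[
\log\left(V_{M}(\eta)-t\eta\right)=\sum_{j\geq1}f_{j}^{M}(t)\eta^{j}.
\]
Up to normalization, these are Faber polynomials. We only need that $f_{j}^{M}$ is a universal polynomial in $t,M_{1},\ldots,M_{j}$, whose leading term in $t$ is $-t^{j}/j$.

If $y^{N}=-\kappa$ and the series converges, then $yV_{M}(1/y)$ is a root of $M+\kappa$. A set $Y$ of $N$-th roots of $-\kappa$ therefore gives the factor
\begin{equation}\label{Eq_factor}
R_{M,Y}(t)=\prod_{y\in Y}\bigl(t-yV_{M}(1/y)\bigr)=\prod_{y\in Y}(-y)\cdot\exp\Bigl(\sum_{j\geq1}p_{-j}(Y)f_{j}^{M}(t)\Bigr).
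\end{equation}

\subsection{Reduction and label of a branch}

Fix $1\leq i\leq k$ and put $N=m_{i}+m_{i+1}$. Let $\m^{(i)}$ be obtained from $\m$ by replacing the parts $m_{i},m_{i+1}$ by the single part $N$. Denote its quantum parameters by $\bar{q}_{j}$, $j\neq i$, and let $\F$ be the algebraic closure of the field they generate over $\C$. We embed $\K$ in $\F((\eps))$ by
\begin{equation}\label{Eq_embed}
q_{i}=\eps^{-N},\qquad q_{i-1}=\bar{q}_{i-1}\eps^{m_{i+1}},\qquad q_{i+1}=\bar{q}_{i+1}\eps^{m_{i}},
\end{equation}
and $q_{j}=\bar{q}_{j}$ for the other indices. Write $v$ for the $\eps$-adic valuation. The valuation of a polynomial in $t$ is the least valuation of its coefficients, and \emph{integral} means $v\geq0$.

\begin{proposition}\label{Prop_red}
Fix the parameters $\kappa_{j}=\omega_{j}q_{j}$.
\begin{enumerate}
\item There are $n!/(m_{1}!\cdots m_{k+1}!)$ branches with these parameters, and the Jacobian matrix of (\ref{Eq_main}) is invertible at each of them.
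\item Every solution of (\ref{Eq_main}) over an algebraic closure of $\F((\eps))$ is defined over $\F((\eps))$. The polynomials $M=K_{i,i+1}$ and $P_{j}$, $j\neq i,i+1$, are integral. Modulo $\eps$ they form a branch $\overline{\bP}$ of type $\m^{(i)}$.
\item There is a unique set $Y$ of $m_{i+1}$ of the $N$-th roots of $-\kappa_{i}$ such that $P_{i+1}=R_{M,Y}$ and $P_{i}=R_{M,Y^{c}}$, where $Y^{c}$ is the set of the other roots. The parameters of $\overline{\bP}$ are
\[
\bar{\kappa}_{i-1}=\kappa_{i-1}\prod_{y\in Y}(-y),\qquad\bar{\kappa}_{i+1}=\kappa_{i+1}\prod_{y\in Y^{c}}(-y),
\]
and $\bar{\kappa}_{j}=\kappa_{j}$ for the other $j\neq i$.
\item The solution and its parameters are determined by $\overline{\bP}$ and $Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
We argue by induction on $k$, Assertion 1 being clear for $k=0$. With $\kappa_{0}=\kappa_{k+1}=0$, we have
\begin{equation}\label{Eq_expand}
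\begin{split}
K_{1,k+1}={}&K_{1,i-1}MK_{i+2,k+1}-\kappa_{i-1}P_{i+1}K_{1,i-2}K_{i+2,k+1}\\
&-\kappa_{i+1}P_{i}K_{1,i-1}K_{i+3,k+1}+\kappa_{i-1}\kappa_{i+1}K_{1,i-2}K_{i+3,k+1}.
\end{split}
\end{equation}
Choose $Y$. Its elements are products of $\eps^{-1}$ by roots of unity, so $p_{-j}(Y)\in\C\eps^{j}$, and each $\bar{\kappa}_{j}/\bar{q}_{j}$ is a root of unity. Take as unknowns the $n$ coefficients of $M$ and of the $P_{j}$ with $j\neq i,i+1$. Define $P_{i}$ and $P_{i+1}$ by the formulas of Assertion 3, so that $P_{i}P_{i+1}-\kappa_{i}=M$.

By (\ref{Eq_factor}), the right side of (\ref{Eq_expand}) is a power series in $\eps$ whose coefficients are polynomials in $t$ and the unknowns. Modulo $\eps$ we have $\kappa_{i-1}P_{i+1}\equiv\bar{\kappa}_{i-1}$, $\kappa_{i+1}P_{i}\equiv\bar{\kappa}_{i+1}$ and $\kappa_{i-1}\kappa_{i+1}\equiv0$. So our system reduces to (\ref{Eq_main}) for the type $\m^{(i)}$ and the parameters $\bar{\kappa}_{j}$. By induction and Hensel's lemma, each solution of the reduced system has a unique lift to $\F[[\eps]]$.

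The set $Y$ consists of the leading terms of the roots of $P_{i+1}$. As $Y$ and $\overline{\bP}$ vary, we thus get distinct solutions, and their number is $n!/(m_{1}!\cdots m_{k+1}!)$. By Theorem \ref{Th_pres} this is the dimension of the algebra defined by (\ref{Eq_main}). Hence there is no other solution and this algebra is reduced, which gives the invertibility of the Jacobian matrix. Finally $Y$ determines $\kappa_{i}$, and the $\bar{\kappa}_{j}$ then determine the other parameters.
\end{proof}

We call $\overline{\bP}$ the \emph{reduction} and $Y$ the \emph{label}. Assertion 1 includes the semisimplicity of $\mathcal{Q}_{\m}$.

Assume $k\geq2$. The expansion (\ref{Eq_expand}) also applies to $Q$ if $i\geq2$, and to $\widehat{Q}$ if $i\leq k-1$. This polynomial is then integral and reduces to the corresponding polynomial of $\overline{\bP}$, whose constant term is nonzero. For every $i$ it follows that
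\begin{equation}\label{Eq_tau}
v(\tau_{j})\geq0\quad\text{and}\quad\tau_{j}\equiv\tau_{j}(\overline{\bP})\pmod{\eps}.
\end{equation}
Moreover, for $i\geq2$ the element $Q(0)^{n}$ has valuation $0$ and is a monomial by (\ref{Eq_const}). So it lies in $\F$, which is algebraically closed, and
\begin{equation}\label{Eq_Qzero}
Q(0)=\overline{Q}(0)\in\F.
\end{equation}

\subsection{Places}

Each argument below involves finitely many choices of parameters. Let $\E\subset\overline{\K}$ be generated over $\K$ by the coefficients of all the branches with those parameters. It is a finite Galois extension of $\K$. A \emph{place of type $i$} is an embedding $\E\rightarrow\F((\eps))$ extending (\ref{Eq_embed}). By Proposition \ref{Prop_red}, there are $[\E:\K]$ places of each type, and a branch has a reduction and a label at each place. Reversal exchanges the types $i$ and $k+1-i$. For $f\in\E^{\times}$, let $\langle v(f)\rangle_{i}$ be the mean of $v(f)$ over the places of type $i$.

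We say that $f\in\E$ is \emph{regular of degree $e$} if it is a homogeneous polynomial of degree $e$ in the $q_{j}^{\pm1}$ and the coefficients of some branches. For example, $\tau_{j}$ is regular of degree $-j$, since $1/Q(0)=\widehat{Q}(0)/(\kappa_{1}\cdots\kappa_{k})$. Define the weights
\[
w_{i}=\frac{n_{i}(n-n_{i})}{m_{i}m_{i+1}}.
\]
For $k\geq2$ we have
\begin{equation}\label{Eq_weights}
w_{1}=\frac{n-m_{1}}{m_{2}}>1\quad\text{and}\quad w_{k}=\frac{n-m_{k+1}}{m_{k}}>1.
\end{equation}

\begin{proposition}[Degree inequality]\label{Prop_degree}
If $f\neq0$ is regular of degree $e$, then its norm to $\K$ is a homogeneous Laurent polynomial of degree $e[\E:\K]$, and
\[
\sum_{i=1}^{k}w_{i}\langle v(f)\rangle_{i}\leq-e.
\]
\end{proposition}

\begin{proof}
The element $f$ is the image of a homogeneous element in a tensor product of the graded algebras defined by (\ref{Eq_main}), which are finite and free over $\C[q^{\pm1}]$. The characteristic polynomial of that element is homogeneous when its variable has degree $e$. The minimal polynomial of $f$ is a monic factor of it, so it has coefficients in $\C[q^{\pm1}]$ and is homogeneous too. This proves the statement on the norm.

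Let $v_{i}$ be the valuation on $\K$ given by (\ref{Eq_embed}). Choose a monomial $q^{\alpha}$ occurring in the norm. Distinct monomials have distinct images under (\ref{Eq_embed}), so $[\E:\K]\langle v(f)\rangle_{i}\leq v_{i}(q^{\alpha})$ for each $i$. It remains to see that $\sum_{i}w_{i}v_{i}(q_{j})=-\deg q_{j}$. Put $\gamma_{j}=n_{j}(n-n_{j})$ for $0\leq j\leq k+1$. Then
\begin{align*}
\sum_{i}w_{i}v_{i}(q_{j})&=\frac{\gamma_{j+1}-\gamma_{j}}{m_{j+1}}-\frac{\gamma_{j}-\gamma_{j-1}}{m_{j}}\\
&=(n-n_{j+1}-n_{j})-(n-n_{j}-n_{j-1})=-(m_{j}+m_{j+1}).\qedhere
\end{align*}
\end{proof}

\section{Branches with the same reduction}

\subsection{An infinitesimal deformation}

Continuants, and the identity (\ref{Eq_det}) for solutions of (\ref{Eq_main}), still make sense when a parameter is replaced by a polynomial in $t$. Let $\bP$ be a branch with $k\geq1$, and let $F$ be a polynomial of degree less than $m_{k+1}$. Deform the last parameter to first order by $\dot{\kappa}_{k}=\kappa_{k}F$, keeping the others fixed. Since the Jacobian matrix is invertible, there are unique polynomials $\dot{P}_{j}$ of degrees less than $m_{j}$ which preserve (\ref{Eq_main}) to first order. Let $\dot{Q}$ be the resulting variation of $Q$.

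\begin{lemma}\label{Lem_inf}
Let $l<m_{k+1}$. If $F\neq0$ has degree at most $l$, then $\dot{Q}\not\equiv0\pmod{t^{l+1}}$.
\end{lemma}

\begin{proof}
We show by induction on $k$ that $F\mapsto\dot{Q}/Q\bmod t^{l+1}$ is an invertible linear map on the polynomials of degree at most $l$.

For $k=1$, the set $Z$ of roots of $Q=P_{2}$ consists of $m_{2}$ simple roots of $t^{n}+\kappa_{1}$. They move by $\dot{z}=zF(z)/n$. Thus
\[
\frac{\dot{Q}}{Q}=\frac{1}{n}\sum_{j\geq0}t^{j}\sum_{z\in Z}z^{-j}F(z),
\]
and Lemma \ref{Lem_roots} applies.

For $k\geq2$, choose a place of type $1$. It suffices to prove that the matrix of our map is integral and reduces to the matrix for $\overline{\bP}$. So let $F$ be a power of $t$. With $M=K_{1,2}$ and $u=\kappa_{2}P_{1}$, we have
\[
K_{1,k+1}=MK_{3,k+1}-uK_{4,k+1}\quad\text{and}\quad\widehat{Q}=MK_{3,k}-uK_{4,k}.
\]
These are the continuants of type $\m^{(1)}$, with the first parameter replaced by $u\equiv\bar{\kappa}_{2}$. The parameter $\kappa_{1}$ is not deformed and $M+\kappa_{1}$ has simple roots, so the formula $P_{1}=R_{M,Y^{c}}$ persists to first order. By (\ref{Eq_factor}), $\kappa_{2}\dot{P}_{1}$ is then a linear function of $\dot{M}$ with coefficients in $\eps\F[[\eps]]$.

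Consequently the linear system for $(\dot{M},\dot{P}_{3},\ldots,\dot{P}_{k+1})$ is integral, and it reduces to the invertible system associated with $\overline{\bP}$ and $F$. Its solution is integral and reduces to the solution for $\overline{\bP}$. The same holds for the variation of $\log\widehat{Q}$. By (\ref{Eq_det}), $\dot{Q}/Q$ is congruent modulo $t^{n}$ to $F$ minus this variation, which ends the proof.
\end{proof}

\subsection{Comparison of labels}

Assume $k\geq2$ and fix a place of type $k$. Then $(P_{1},\ldots,P_{k-1},M)$ satisfies the equation (\ref{Eq_main}) of type $\m^{(k)}$, with the last parameter replaced by
\begin{equation}\label{Eq_Lambda}
u=\kappa_{k-1}P_{k+1}=\bar{\kappa}_{k-1}e^{\Lambda},\qquad\Lambda=\sum_{j\geq1}p_{-j}(Y)f_{j}^{M}(t),
\end{equation}
and $Q$ is the corresponding continuant. The reduction $\overline{\bP}$, viewed as a constant series in $\eps$, satisfies the same equation with $\Lambda=0$. We regard it as having the empty label.

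\begin{proposition}\label{Prop_comp}
Let $\bP'$ be either a branch with the same reduction as $\bP$ and with label $Y'\neq Y$, or the reduction $\overline{\bP}$ itself with $Y'=\emptyset$. Let $l\geq1$ be minimal such that $p_{-l}(Y)\neq p_{-l}(Y')$. Then $l\leq m_{k+1}$ and
\begin{enumerate}
\item $v(\tau_{j}-\tau_{j}')\geq l$ for every $j$,
\item $\tau_{j}\neq\tau_{j}'$ for some $j\leq l$.
\end{enumerate}
\end{proposition}

\begin{proof}
The bound on $l$ follows from Newton's identities. Let $\nu$ be the least valuation of $M-M'$ and of the $P_{j}-P_{j}'$ with $j<k$. Subtracting the two equations and using the invertibility of the Jacobian matrix at $\overline{\bP}$, we get $\nu\geq v(u-u')$. On the other hand, (\ref{Eq_Lambda}) gives $v(u-u')\geq\min(l,\nu+1)$. Hence $\nu\geq l$ and $v(Q-Q')\geq l$, which proves Assertion 1.

Write $p_{-l}(Y)-p_{-l}(Y')=\lambda\eps^{l}$ with $\lambda\in\C^{\times}$. Then
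\[
u-u'\equiv\bar{\kappa}_{k-1}\lambda f_{l}^{\overline{M}}\eps^{l}\pmod{\eps^{l+1}}.
\]
So the coefficient of $\eps^{l}$ in $Q-Q'$ is the variation $\dot{Q}$ associated with $\overline{\bP}$ and $F=\lambda f_{l}^{\overline{M}}$. As $l<m_{k}+m_{k+1}$, Lemma \ref{Lem_inf} shows that $Q\not\equiv Q'\pmod{t^{l+1}}$. But $Q(0)=Q'(0)$ by (\ref{Eq_Qzero}), and Assertion 2 follows.
\end{proof}

From now on, at a place of type $1$, the label and the related notation refer to the reversed branch. With this convention, Proposition \ref{Prop_comp} also holds for the type $1$.

Let $\bP$ have order $d$. We call a place of type $1$ or $k$ \emph{degenerate} when $v(\tau_{d})>0$. Let $\theta_{1}$ and $\theta_{k}$ be the proportions of degenerate places among those of types $1$ and $k$.

\begin{corollary}\label{Cor_theta}
For $k\geq2$ we have $\theta_{1}w_{1}+\theta_{k}w_{k}\leq1$.
\end{corollary}

\begin{proof}
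At a degenerate place, $\tau_{j}(\overline{\bP})=0$ for all $j\leq d$. Apply Proposition \ref{Prop_comp} with $Y'=\emptyset$. Assertion 2 forces $l\geq d$, and Assertion 1 then gives $v(\tau_{d})\geq d$. At all the other places $v(\tau_{d})\geq0$ by (\ref{Eq_tau}). We conclude by the degree inequality for $\tau_{d}$.
\end{proof}

\begin{example}
Take $\m=(2,1,3)$, so that $w_{1}=4$ and $w_{2}=3$. All the branches have order $1$, by Proposition \ref{Prop_periodic} below. The sum vanishes for $2$ of the $20$ triples of sixth roots of unity, and for $3$ of the $15$ pairs. The mean of $\theta_{1}w_{1}+\theta_{2}w_{2}$ over the untwisted branches is therefore $\frac{4}{10}+\frac{3}{5}=1$, and the bound is attained.
\end{example}

\section{Rigidity of branches}

\begin{theorem}\label{Th_rigid}
Assume $k\geq2$. Let $\bP$ and $\bP'$ be two branches of type $\m$, and let $d$ be the order of $\bP$. If $\tau_{j}=\tau_{j}'$ for $1\leq j\leq d$, then $\bP=\bP'$.
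\end{theorem}

The statement is false for $k=1$, so the induction has to start at $k=2$.

\subsection{Two-step flags}

Let $\m=(a,b,c)$, and write $P=P_{1}$ and $R=P_{3}$. Equation (\ref{Eq_main}) reads
\begin{equation}\label{Eq_two}
PQ=t^{n}+\kappa_{1}R.
\end{equation}
Consider a place of type $2$. Here $M=Q$. By (\ref{Eq_two}), for $h<a+b$ the coefficient $M_{h}$ is a universal polynomial in $p_{1}(P),\ldots,p_{h}(P)$.

Let $X$ and $Z$ be the sets of roots of $\overline{P}$ and $\overline{Q}$. They partition the $n$-th roots of $-\bar{\kappa}_{1}$. In particular $X$ determines the reduction, and $p_{h}(Z)=-p_{h}(X)$ for $0<|h|<n$. With $\Lambda$ as in (\ref{Eq_Lambda}), let $U(t)\in1+\eps\F[t][[\eps]]$ be the unique solution of
\begin{equation}\label{Eq_U}
\log U(t)=\frac{1}{n}\Lambda(tU(t)).
\end{equation}
Since $PQ=t^{n}+\bar{\kappa}_{1}e^{\Lambda}$, the roots of $P$ are the $xU(x)$ with $x\in X$, and those of $Q$ are the $zU(z)$ with $z\in Z$. The coefficient of $\eps^{r}$ in $\Lambda$ has degree at most $r$ in $t$. By induction on $r$, the same is true for $\log U$ and for all the integer powers of $U$. Reversal provides the analogous notation at the places of type $1$, with the roles of $P$ and $R$ exchanged.

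\begin{proof}[Proof of Theorem \ref{Th_rigid} for $k=2$]
Suppose $\bP\neq\bP'$. By Proposition \ref{Prop_red}, we have $(X,Y)\neq(X',Y')$ at every place. Let $l\geq1$ be minimal such that
\[
p_{l}(X)\neq p_{l}(X')\quad\text{or}\quad p_{l}(Y)\neq p_{l}(Y')
\]
at some place of either type. To bound $l$, consider a place of type $2$. If $X\neq X'$, then $l\leq a$. If $Y\neq Y'$, then $Y^{c}$ and $(Y')^{c}$ are distinct sets of cardinality $b$, and $l\leq b$ because $p_{h}(Y^{c})=-p_{h}(Y)$ for $0<h<b+c$. So $l<a+b$, and by reversal $l<b+c$.

\smallskip
\noindent\emph{Step 1. For $1\leq j<l$, we have $p_{j}(P)=p_{j}(P')$ and $p_{j}(R)=p_{j}(R')$.}

We use induction on $j$. At a place of type $2$, the induction hypothesis gives $M_{h}=M_{h}'$ for $h<j$. Moreover
\begin{equation}\label{Eq_polar}
p_{j}(R)=\sum_{y\in Y}y^{j}V_{M}(1/y)^{j}=\sum_{h\geq0}C_{j,h}(M_{1},\ldots,M_{h})\,p_{j-h}(Y),
\end{equation}
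where the $C_{j,h}$ are universal polynomials. The terms with $h<j$ are the same for the two branches, and the others are integral. Hence $p_{j}(R)-p_{j}(R')$ is integral at the places of type $2$. It is also integral at those of type $1$, where $R$ and $R'$ are. Since it is regular of positive degree, the degree inequality forces it to vanish. Reversal gives the statement for $P$.

In particular, $M_{h}=M_{h}'$ for all $h<l$.

\smallskip
\noindent\emph{Step 2. Consider a place where $p_{l}(X)=p_{l}(X')$. Then $v(\tau_{j}-\tau_{j}')\geq l$ for $j\leq l$. If moreover $\tau_{j}=\tau_{j}'$ for all $j\leq l$, then $p_{l}(Y)=p_{l}(Y')$.}

We may assume that the place has type $2$. Put $\delta=p_{-l}(Y)-p_{-l}(Y')\in\C\eps^{l}$ and $F=f_{l}^{\overline{M}}$. The hypothesis gives $M_{l}\equiv M_{l}'\pmod{\eps}$. By Step 1 and (\ref{Eq_U}), we obtain
\[
\Lambda-\Lambda'\equiv\delta F\quad\text{and}\quad\log U-\log U'\equiv\frac{\delta}{n}F\pmod{\eps^{l+1}}.
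\]
For $1\leq j\leq l$ we have
\[
\tau_{j}=-\sum_{z\in Z}z^{-j}U(z)^{-j}\quad\text{and}\quad0=\sum_{z\in Z}\log U(z),
\]
the second equality being (\ref{Eq_Qzero}). The same formulas hold for $\bP'$. Modulo $\eps^{l+1}$, their summands are Laurent polynomials in $z$ with exponents between $-l$ and $l$. Since $p_{h}(Z)=p_{h}(Z')$ for $|h|\leq l$, we can replace $Z'$ by $Z$ in the sums for $\bP'$, modulo $\eps^{l+1}$. Subtracting gives
\[
\tau_{j}-\tau_{j}'\equiv\frac{j\delta}{n}\sum_{z\in Z}z^{-j}F(z)\pmod{\eps^{l+1}}\quad\text{and}\quad\delta\sum_{z\in Z}F(z)=0.
\]
The first claim follows. If $\tau_{j}=\tau_{j}'$ for all $j\leq l$ and $\delta\neq0$, then $\sum_{z\in Z}z^{-j}F(z)=0$ for $0\leq j\leq l$. This contradicts Lemma \ref{Lem_roots}, because $F$ has degree $l<b+c=|Z|$.

\smallskip
\noindent\emph{Step 3. We have $\tau_{j}=\tau_{j}'$ for all $j\leq l$.}

This is the hypothesis of the theorem if $l\leq d$, so assume $l>d$. Call a place \emph{active} when $p_{h}(Y)\neq0$ for some $1\leq h\leq d$.

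We first prove that $p_{l}(X)=p_{l}(X')$ at every active place, say of type $2$. Let $e\geq1$ be minimal such that $p_{e}(Y)\neq0$. Then $e<l$, and both $\Lambda$ and $\Lambda'$ are congruent to $p_{-e}(Y)f_{e}^{\overline{M}}$ modulo $\eps^{e+1}$. For $j=l-e$ we get
\[
p_{j}(P)\equiv p_{j}(X)+\frac{j}{n}\,p_{-e}(Y)\sum_{x\in X}x^{j}f_{e}^{\overline{M}}(x)\pmod{\eps^{e+1}},
\]
and likewise for $P'$ with $X'$ in place of $X$. The polynomial $t^{j}f_{e}^{\overline{M}}$ has leading term $-t^{l}/e$. By Step 1 and the minimality of $l$, the difference of the two congruences is
\[
0\equiv-\frac{j}{ne}\,p_{-e}(Y)\bigl(p_{l}(X)-p_{l}(X')\bigr)\pmod{\eps^{e+1}}.
\]
As $p_{-e}(Y)$ has valuation $e$, this yields $p_{l}(X)=p_{l}(X')$.

Next, let $\rho_{i}$ be the proportion of active places among those of type $i$. We show that $\rho_{i}w_{i}\geq1$. By Corollary \ref{Cor_theta} and (\ref{Eq_weights}), some place of type $1$ is not degenerate. There we have $p_{-d}(\overline{R})=-\tau_{d}(\overline{\bP})\neq0$, hence $p_{d}(\overline{R})\neq0$. So $p_{d}(R)$ is a nonzero regular element of degree $d$. It is integral at the places of type $1$. By (\ref{Eq_polar}), it is integral at the inactive places of type $2$, and has valuation at least $-d$ at the active ones. The degree inequality gives $-d\rho_{2}w_{2}\leq-d$, that is $\rho_{2}w_{2}\geq1$. Reversal gives $\rho_{1}w_{1}\geq1$.

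Now let $j\leq l$. The element $\tau_{j}-\tau_{j}'$ is integral at every place, and has valuation at least $l$ at the active places by Step 2. If it were nonzero, the degree inequality would give
\[
2l\leq l(\rho_{1}w_{1}+\rho_{2}w_{2})\leq j,
\]
which is impossible.

\smallskip
To conclude, reduce the equality $\tau_{l}=\tau_{l}'$ modulo $\eps$. We get $p_{-l}(X)=p_{-l}(X')$, hence $p_{l}(X)=p_{l}(X')$, at every place. Steps 2 and 3 then give $p_{l}(Y)=p_{l}(Y')$ at every place. This contradicts the definition of $l$.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{Th_rigid} for $k\geq3$]
We use induction on $k$, and suppose $\bP\neq\bP'$. Let $\mathcal{G}$ be the set of places of types $1$ and $k$ which are not degenerate. By Corollary \ref{Cor_theta} and (\ref{Eq_weights}),
\begin{equation}\label{Eq_good}
(1-\theta_{1})w_{1}+(1-\theta_{k})w_{k}\geq w_{1}+w_{k}-1>1,
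\end{equation}
so $\mathcal{G}$ is not empty. At a place in $\mathcal{G}$, the two reductions have order $d$ and the same $\tau_{1},\ldots,\tau_{d}$. They are equal by induction. Hence the labels differ, by Proposition \ref{Prop_red}.

Let $l\geq1$ be minimal such that $p_{-l}(Y)\neq p_{-l}(Y')$ at some place in $\mathcal{G}$. By Assertion 1 of Proposition \ref{Prop_comp}, each $\tau_{j}-\tau_{j}'$ has valuation at least $l$ at every place in $\mathcal{G}$. It is integral at all the other places. The degree inequality and (\ref{Eq_good}) thus give $\tau_{j}=\tau_{j}'$ for all $j\leq l$. This contradicts Assertion 2 of Proposition \ref{Prop_comp} at a place where the minimum $l$ is attained.
\end{proof}

\section{The spectrum of an ample class}

\subsection{The joint spectrum of the divisors}

For any branch $\bP$, set $\sigma_{i}(\bP)=p_{1}(P_{1})+\cdots+p_{1}(P_{i})$ and $\sigma(\bP)=(\sigma_{1}(\bP),\ldots,\sigma_{k}(\bP))$. By (\ref{Eq_main}), the $k+1$ elements $p_{1}(P_{j})$ have sum zero, so $\sigma(\bP)$ determines all of them.

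\begin{lemma}\label{Lem_tauone}
Let $k\geq1$. If $\sigma(\bP)=\sigma(\bP')$, then $\tau_{1}=\tau_{1}'$.
\end{lemma}

\begin{proof}
For $k=1$ this is Lemma \ref{Lem_roots}, since $\sigma_{1}=p_{1}(P_{1})$ and $\tau_{1}=p_{-1}(P_{1})$. Let $k\geq2$. At a place of type $i$ we have $p_{1}(M)=p_{1}(P_{i})+p_{1}(P_{i+1})$, so the two reductions satisfy the hypothesis. By induction and (\ref{Eq_tau}), $v(\tau_{1}-\tau_{1}')\geq1$ at every place. As $\sum_{i}w_{i}>1$, the degree inequality gives $\tau_{1}=\tau_{1}'$.
\end{proof}

Call a branch \emph{periodic} if, for some $e\geq2$, all the $P_{i}$ are polynomials in $t^{e}$.

\begin{proposition}\label{Prop_periodic}
Assume $k\geq2$.
\begin{enumerate}
\item A branch $\bP$ is periodic if and only if $\sigma(\bP)=0$, if and only if its order is at least $2$.
\item If $\bP$ is not periodic and $\sigma(\bP')=\sigma(\bP)$, then $\bP'=\bP$.
\item Exactly $\pi(\m)$ untwisted branches are not periodic.
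\end{enumerate}
\end{proposition}

\begin{proof}
1: A periodic branch clearly satisfies $\sigma(\bP)=0$. If $\sigma(\bP)=0$, apply Lemma \ref{Lem_tauone} to $\bP$ and its rotation by $-1$. We get $\tau_{1}=-\tau_{1}$, so the order is at least $2$.

Finally let $\bP$ have order $d\geq2$, and let $\omega$ be a primitive $d$-th root of unity. Rotation by $\omega$ fixes $\tau_{1},\ldots,\tau_{d}$, so it fixes $\bP$ by Theorem \ref{Th_rigid}. Thus the multiset of roots of each $P_{i}$ is stable under multiplication by $\omega$. These roots are nonzero by Assertion 3 of Proposition \ref{Prop_red}, so $P_{i}$ is a polynomial in $t^{d}$.

2: The branch $\bP$ has order $1$, and $\tau_{1}=\tau_{1}'$ by Lemma \ref{Lem_tauone}. Theorem \ref{Th_rigid} applies.

3: If all the $P_{i}$ are polynomials in $t^{e}$, then $e$ divides $g$. For such an $e$, the substitution $t\mapsto t^{e}$ identifies the untwisted branches with this property with the untwisted branches of type $\m/e$. We count them by Proposition \ref{Prop_red} and use M\"{o}bius inversion.
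\end{proof}

\subsection{Proof of the main theorem}

Let $D=\sum a_{i}\sigma_{i}$ with all $a_{i}>0$. Since $\mathcal{Q}_{\m}$ is semisimple, the eigenvalues of $D$, with their multiplicities, are its values $D(\bP)$ on the untwisted branches.

\begin{lemma}\label{Lem_ample}
Let $\bP$ and $\bP'$ be untwisted. If $D(\bP)=D(\bP')$, then $\sigma(\bP)=\sigma(\bP')$. If $D(\bP)=0$, then $\sigma(\bP)=0$.
\end{lemma}

\begin{proof}
Extend the derivations $\partial_{i}=q_{i}\,\partial/\partial q_{i}$ to $\overline{\K}$. Let $A_{j}$ be the matrix of quantum multiplication by $\sigma_{j}$ in the Schubert basis. By the divisor axiom \cite{KM}, for $\beta\neq0$ the coefficient of $q^{\beta}$ in $A_{j}$ is $\beta_{j}$ times a matrix independent of $j$. Hence $\partial_{i}A_{j}=\partial_{j}A_{i}$. Choose a matrix $B$ such that all the $B^{-1}A_{j}B$ are diagonal. The diagonal part of $B^{-1}(\partial_{i}A_{j})B$ is $\partial_{i}(B^{-1}A_{j}B)$. We get the standard identity
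\[
\partial_{i}\sigma_{j}(\bP)=\partial_{j}\sigma_{i}(\bP).
\]
Put $s_{i}=\sigma_{i}(\bP)-\sigma_{i}(\bP')$ in the first case, and $s_{i}=\sigma_{i}(\bP)$ in the second. Applying $\partial_{i}$ to $\sum_{j}a_{j}s_{j}=0$ shows that $s_{i}$ is killed by $\partial_{D}=\sum_{j}a_{j}\partial_{j}$. So is its norm from $\E$ to $\K$. This norm is homogeneous of positive degree, and it lies in $\C[q]$ because $s_{i}$ satisfies a monic equation over $\C[q]$. But $\partial_{D}$ multiplies each nonconstant monomial of $\C[q]$ by a positive number. So the norm vanishes, and $s_{i}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th_main}]
By Proposition \ref{Prop_periodic} and Lemma \ref{Lem_ample}, $D$ vanishes on the periodic untwisted branches, and takes distinct nonzero values on the $\pi(\m)$ others. This proves Assertions 1 and 2.

The dimension of the subalgebra generated by a family of elements of $\mathcal{Q}_{\m}$ is the number of distinct values of this family on the untwisted branches. It is therefore the same for $D$ and for $(\sigma_{1},\ldots,\sigma_{k})$. There is no periodic branch if $g=1$, and there are at least $(k+1)!$ untwisted ones if $g>1$. Assertions 3 and 4 follow.
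\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor_main}]
The variety is coalescing exactly when the discriminant of the characteristic polynomial of $c_{1}(\Fl_{\m})$ vanishes identically in $q$, that is, when this class has a repeated eigenvalue in $\overline{\K}$. For $k\geq2$ we apply Theorem \ref{Th_main}. For $k=1$, semisimplicity shows that $\sigma_{1}$ generates $\mathcal{Q}_{\m}$ exactly when its spectrum is simple, and the criterion is the theorem of \cite{Co} recalled in the introduction.
\end{proof}

\begin{example}
For $\m=(2,2,2)$, the algebra $\mathcal{Q}_{\m}$ has dimension $90$. The first Chern class has $84$ simple eigenvalues, and the eigenvalue $0$ with multiplicity $6$. For $\m=(2,3,3)$ its $560$ eigenvalues are all simple, although the Grassmannians $\mathrm{Gr}(2,8)$ and $\mathrm{Gr}(5,8)$ onto which $\Fl_{\m}$ projects are both coalescing.
\end{example}

\section{Some consequences}

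In this section $k\geq2$ and $g=1$. We fix an ample class $D$ and put $r=\dim\mathcal{Q}_{\m}$.

\subsection{Schubert classes as polynomials in one divisor}

Let $\Gamma\in\C[q]$ be the determinant of the quantum powers $1,D,\ldots,D^{r-1}$ in the Schubert basis. It is nonzero by Theorem \ref{Th_main}, so Cramer's rule gives the following statement.

\begin{corollary}
The ring $QH^{\ast}(\Fl_{\m})[\Gamma^{-1}]$ is isomorphic to $\C[q,\Gamma^{-1}][T]/(\chi_{D}(T))$, where $\chi_{D}$ is the characteristic polynomial of $D$. The matrix of multiplication by $D$ in the Schubert basis determines all the three-point genus zero Gromov--Witten invariants of $\Fl_{\m}$.
\end{corollary}

Indeed, this matrix gives the powers of $D$. It therefore expresses each Schubert class as a polynomial in $D$, and so determines the multiplication by that class.

\subsection{The quantum differential equation}

Let $A_{D}$ be the operator of quantum multiplication by $D$. The quantum connection in the direction $D$ is the operator $\nabla=\hbar\partial_{D}+A_{D}$ on $H^{\ast}(\Fl_{\m})\otimes\C(q,\hbar)$.

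\begin{corollary}
The vectors $1,\nabla1,\ldots,\nabla^{r-1}1$ form a basis over $\C(q,\hbar)$. Thus the unit class is a cyclic vector for $\nabla$.
\end{corollary}

\begin{proof}
Their determinant is a polynomial in $q$ and $\hbar$, whose value at $\hbar=0$ is $\Gamma$.
\end{proof}

\section{Perspectives}

We have not decided whether $\mathcal{Q}_{\m}$ is a field when $k\geq2$ and $g=1$. By Theorem \ref{Th_main}, this is equivalent to the irreducibility of the single polynomial $\chi_{D}$. One may also ask for a criterion in the other Lie types. There the small quantum cohomology need not be semisimple (see \cite{CP}), so Proposition \ref{Prop_red} cannot extend unchanged.

\begin{thebibliography}{99}

\bibitem{AS}\textsc{A. Astashkevich and V. Sadov}, Quantum cohomology of partial flag manifolds $F_{n_{1}\ldots n_{k}}$, Comm. Math. Phys., 170, 503-528 (1995).

\bibitem{CP}\textsc{P.-E. Chaput and N. Perrin}, On the quantum cohomology of adjoint varieties, Proc. London Math. Soc., 103, 294-330 (2011).

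\bibitem{CR}\textsc{I. Chung-Halpern and K. Rietsch}, Grassmannian quantum cohomology in the infinite limit and total positivity, arXiv 2606.16983.

\bibitem{CF}\textsc{I. Ciocan-Fontanine}, On quantum cohomology rings of partial flag varieties, Duke Math. J., 98, 485-524 (1999).

\bibitem{CKS}\textsc{I. Ciocan-Fontanine, B. Kim and C. Sabbah}, The abelian/nonabelian correspondence and Frobenius manifolds, Invent. Math., 171, 301-343 (2008).

\bibitem{Co}\textsc{G. Cotti}, Coalescence phenomenon of quantum cohomology of Grassmannians and the distribution of prime numbers, Int. Math. Res. Not., no. 2, 1454-1493 (2022).

\bibitem{CDG}\textsc{G. Cotti, B. Dubrovin and D. Guzzetti}, Local moduli of semisimple Frobenius coalescent structures, SIGMA, 16, paper 040 (2020).

\bibitem{Du}\textsc{B. Dubrovin}, Geometry and analytic theory of Frobenius manifolds, Proceedings of the International Congress of Mathematicians (Berlin), vol. II, 315-326 (1998).

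\bibitem{Kim}\textsc{B. Kim}, Quantum cohomology of partial flag manifolds and a residue formula for their intersection pairings, Int. Math. Res. Not., no. 1, 1-15 (1995).

\bibitem{KM}\textsc{M. Kontsevich and Yu. Manin}, Gromov--Witten classes, quantum cohomology, and enumerative geometry, Comm. Math. Phys., 164, 525-562 (1994).

\bibitem{Po}\textsc{A. Postnikov}, Affine approach to quantum Schubert calculus, Duke Math. J., 128, 473-509 (2005).

\bibitem{Ri}\textsc{K. Rietsch}, Totally positive Toeplitz matrices and quantum cohomology of partial flag varieties, J. Amer. Math. Soc., 16, 363-392 (2003).

\end{thebibliography}
\end{document}
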